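\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ffi}{\varphi}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\halpha}{\widehat{\alpha}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title[Resurgences of matroid configurations]{Resurgences of matroid configurations, duality and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The resurgence of a star configuration is given by a simple formula, but little is known about the resurgence of a general matroid configuration. We study what makes this invariant large. For the Stanley--Reisner ideal of any matroid we determine it up to a factor of two in terms of disjoint circuits. We then prove that it is at most $(24\sigma)^{2\tau}$, where $\sigma$ and $\tau$ are the asymptotic resurgences of the matroid and of its dual. This bound holds for every specialization, it does not involve the codimension, and exponential growth in $\tau$ is unavoidable. For a minor-closed class of matroids representable over a finite field, we show that the asymptotic resurgence is bounded if and only if the class omits a graphic matroid, and that the ratio of the two resurgences is bounded if and only if it omits a cographic matroid. As applications, we prove a conjecture of DiPasquale, Fouli and Kumar, relate the resurgence of a cographic matroid to the Hadwiger number, and determine all minor-closed classes that admit a containment theorem independent of the codimension.
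\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an infinite field and let $I$ be a proper non-zero homogeneous ideal of $R=k[x_0,\ldots,x_n]$. The {\em resurgence} \cite{BH} and the {\em asymptotic resurgence} \cite{GHvT} of $I$ are
\[
\rho(I)=\sup\Big\{\frac mr : I^{(m)}\not\subseteq I^r\Big\},\qquad
\hrho(I)=\sup\Big\{\frac mr : I^{(mt)}\not\subseteq I^{rt}\text{ for all } t\gg 0\Big\}.
\]
If $I$ is unmixed of codimension $c$, then $\hrho(I)\le\rho(I)\le c$ by \cite{ELS} and \cite{HH}. The codimension can be a very poor estimate, and one would like to know which features of a scheme really control these numbers.

A natural setting for this problem is the class of {\em matroid configurations} of Geramita, Harbourne, Migliore and Nagel \cite{GHMN}. Their ideals arise from the Stanley--Reisner ideal $I_\Delta$ of a matroid $\Delta$ by substituting suitable forms for the variables, and they inherit every containment $I_\Delta^{(m)}\subseteq I_\Delta^r$. We abbreviate $\rho(I_\Delta)$ and $\hrho(I_\Delta)$ to $\rho(\Delta)$ and $\hrho(\Delta)$. Uniform matroids give the star configurations, whose resurgence was found in \cite{GHMN}, extending \cite{BH} and \cite{LM}.

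Other matroids have been studied since then. For instance: \cite{MN} and \cite{DFKT} describe the symbolic powers of $I_\Delta$ and bound the resurgence of matroid configurations of points by means of the regularity; \cite{Hu} gives conditions under which $\rho(\Delta)\le c-1$; and \cite{DFK} gives a formula for $\hrho(\Delta)$ and evaluates it for several families. These results do not say when $\rho(\Delta)$ is large, or how far it can be from $\hrho(\Delta)$.

The purpose of this paper is to address these two questions. The distance between the two resurgences turns out to be controlled by a different ideal, that of the dual matroid $\Delta^*$. In Theorem \ref{thm:dual} we prove, for every matroid,
\begin{equation}\label{eq:main}
\hrho(\Delta)\ \le\ \rho(\Delta)\ \le\ \big(24\,\hrho(\Delta)\big)^{2\hrho(\Delta^*)}.
\end{equation}
Thus asymptotic information about two ideals yields containments for all exponents, in any codimension. The dual cannot be left out: there are matroids with $\hrho(\Delta)<2$ whose resurgence grows exponentially with $\hrho(\Delta^*)$.

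For representable matroids we also identify the obstructions. Let $\cM$ be a minor-closed class of matroids representable over a fixed finite field, which need not be related to $k$. In Theorem \ref{thm:minors} we prove the following.
\begin{itemize}
\item $\hrho$ is bounded on $\cM$ if and only if $\cM$ omits some graphic matroid.
\item $\rho/\hrho$ is bounded on $\cM$ if and only if $\cM$ omits some cographic matroid.
\item $\rho$ is bounded on $\cM$ if and only if $\cM$ omits one of each.
\end{itemize}
So in this setting the resurgence is large exactly when the matroid or its dual has a large complete graph as a minor. Our results fall short of a full solution of the containment problem for matroid configurations in two ways. We do not obtain an exact formula for $\rho(\Delta)$, and the classification just stated is proved only over finite fields.

The paper is organized as follows. In $\S 2$ we express both resurgences in terms of packings of circuits, the asymptotic one exactly and the other up to a factor of two. The first of these statements is equivalent to a theorem of \cite{DFK}, and we include a short direct proof.

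In $\S 3$ we prove the two main theorems. The proof of \eqref{eq:main} is probabilistic. The classification uses a density theorem of Geelen and Whittle \cite{GW} and a packing lemma of Haussler \cite{Ha}. The idea of combining these two results is due to Davies, Hatzel, Knauer, McCarty and Ueckerdt \cite{DHKMU}, who used it to find short circuits; we need a weighted form of their argument.

The last section contains applications. We prove the inequality $\hrho(I_\Delta)\le\omega(I_\Delta)/\halpha(I_\Delta)$ conjectured in \cite[Conjecture 8.4]{DFK}. We then treat configurations coming from graphs. Finally, using a theorem of Geelen and Kabell \cite{GK}, we decide for arbitrary minor-closed classes when some containment theorem holds independently of the codimension.

\section{Symbolic powers of a matroid ideal and packings of circuits}

Let $\Delta$ be a matroid on $[s]=\{1,\ldots,s\}$, identified with its complex of independent sets, and let $S=k[y_1,\ldots,y_s]$. We refer to \cite{Ox} for matroid theory. The {\em nullity} of $U\subseteq[s]$ is $\nul(U)=|U|-\rk(U)$, and we put $y_U=\prod_{i\in U}y_i$. The ideal $I_\Delta$ is minimally generated by the monomials $y_C$, where $C$ runs over the circuits of $\Delta$. Its codimension is $c=\nul([s])$, and
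\[
I_\Delta^{(m)}=\bigcap_{B\text{ a basis}}(y_i \mid i\notin B)^m .
\]
The dual $\Delta^*$ has rank $c$, and its circuits are the {\em cocircuits} of $\Delta$. If $\Delta$ has no circuits we set $\rho(\Delta)=\hrho(\Delta)=1$.

Suppose that $n\ge c$ and that $f_1,\ldots,f_s\in R$ are forms of which any $c+1$ or fewer form a regular sequence. Define $\ffi:S\to R$ by $y_i\mapsto f_i$. The ideal $\ffi_*(I_\Delta)$ generated by $\ffi(I_\Delta)$ is a {\em specialization} of $I_\Delta$, and it defines a matroid configuration in $\PP^n$. The next result, \cite[Proposition 3.8]{GHMN}, carries all our upper bounds over to these schemes.

\begin{prop}\label{prop:transfer}
If $I_\Delta^{(m)}\subseteq I_\Delta^r$, then $\ffi_*(I_\Delta)^{(m)}\subseteq\ffi_*(I_\Delta)^r$. The converse holds if $f_1,\ldots,f_s$ is a regular sequence.
\end{prop}

We need two known facts. For the first see \cite{MN} and \cite{DFKT}, and for the second see \cite[\S 3]{DFK}. A monomial $y^a$ factors as $\prod_{j\ge1}y_{U_j}$, where the sets $U_j=\{i\mid a_i\ge j\}$ are called its {\em level sets}.

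\begin{lem}\label{lem:levels}
The following facts are true.
\begin{enumerate}
\item A monomial with level sets $U_1\supseteq U_2\supseteq\cdots$ lies in $I_\Delta^{(m)}$ if and only if $\sum_j\nul(U_j)\ge m$.
\item If $\Gamma$ is a minor of $\Delta$, then $\rho(\Gamma)\le\rho(\Delta)$ and $\hrho(\Gamma)\le\hrho(\Delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each basis $B$ we have $\sum_{i\notin B}a_i=\sum_j|U_j\setminus B|\ge\sum_j\nul(U_j)$. Equality holds if $B$ is built by extending a basis of the smallest level set step by step through the larger ones. This proves (1).

For (2) we check that a containment $I_\Delta^{(m)}\subseteq I_\Delta^r$ passes to $\Gamma$. For a restriction this is clear from (1). Suppose $\Gamma=\Delta/i$, where $i$ is not a loop. If $y^a\in I_\Gamma^{(m)}$, then $y^ay_i^m\in I_\Delta^{(m)}\subseteq I_\Delta^r$. Setting $y_i=1$ gives $y^a\in I_\Gamma^r$.
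\end{proof}

For $U\subseteq [s]$, let $\nu(U)$ be the largest number of pairwise disjoint circuits contained in $U$. A {\em fractional packing} in $U$ assigns a weight $\lambda_C\ge0$ to each circuit $C\subseteq U$ in such a way that $\sum_{C\ni i}\lambda_C\le1$ for all $i$. Let $\nu^*(U)$ be the maximum of $\sum_C\lambda_C$; it is attained by rational weights. Summing the constraints shows that
\begin{equation}\label{eq:girth}
\nu^*(U)\le |U|/g\quad\text{if every circuit in $U$ has at least $g$ elements.}
\end{equation}
Finally we put
\[
\eta(\Delta)=\max_U\frac{\nul(U)}{\nu(U)} .
\]
Here and below, $U$ runs over the dependent sets, and the maximum is taken to be $1$ if there are none.

\begin{thm}\label{thm:packing}
For every matroid $\Delta$ we have the following facts.
\begin{enumerate}
\item $\displaystyle \hrho(\Delta)=\max_U\frac{\nul(U)}{\nu^*(U)}$. In particular, $\hrho(\Delta)\ge1$.
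\item If $m>\eta(\Delta)(r-1)$, then $I_\Delta^{(m)}\subseteq I_\Delta^r$.
\item $\frac12\eta(\Delta)\le\rho(\Delta)\le\eta(\Delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\Delta$ has a circuit. Let $\sigma$ be the maximum in (1). The monomial $y_U^{\,j}$ lies in $I_\Delta^{(j\nul(U))}$, and it can lie in $I_\Delta^r$ only if $r\le j\nu^*(U)$. If $m/r<\nul(U)/\nu^*(U)$, then the choice $j=\lceil mt/\nul(U)\rceil$ shows that $I_\Delta^{(mt)}\not\subseteq I_\Delta^{rt}$ for all $t\gg0$. Hence $\hrho(\Delta)\ge\sigma$.

For the opposite inequality, fix a rational optimal fractional packing in each $U$, and let $N$ be a common denominator for all the weights. Then $y_U^N\in I_\Delta^{N\nu^*(U)}$. Write a monomial of $I_\Delta^{(m)}$ as $\prod_U y_U^{\,j_U}$, where $U$ runs over its distinct non-empty level sets. There are at most $s$ of these. By Lemma \ref{lem:levels}, the monomial lies in the power of $I_\Delta$ with exponent
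\[
\sum_U\Big\lfloor\frac{j_U}{N}\Big\rfloor N\nu^*(U)\ \ge\ \frac1\sigma\sum_U(j_U-N)\nul(U)\ \ge\ \frac{m-sNc}{\sigma}.
\]
So $m/r>\sigma$ implies $I_\Delta^{(mt)}\subseteq I_\Delta^{rt}$ for $t\gg0$. Taking $U$ to be a circuit gives $\sigma\ge1$, and (1) is proved.

Since $y_U\in I_\Delta^{\nu(U)}$, a monomial of $I_\Delta^{(m)}$ with level sets $U_j$ lies in the power of $I_\Delta$ with exponent $\sum_j\nu(U_j)\ge m/\eta(\Delta)$. This gives (2) and the upper bound in (3). For the lower bound, note that $y_U$ lies in $I_\Delta^{(\nul(U))}$ but not in $I_\Delta^{\nu(U)+1}$, and that $\nu(U)+1\le2\nu(U)$ when $U$ is dependent.
\end{proof}

\noindent We note that (1) is equivalent, by Alexander duality and linear programming duality, to the formula for facet ideals in \cite[\S 3]{DFK}.

\begin{rem}\label{rem:peel}
Suppose that each dependent set $U$ contains a circuit $C$ with $\nul(U)-\nul(U\setminus C)\le K$. Removing such circuits one after another shows that $\eta(\Delta)\le K$.
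\end{rem}

\begin{example}\label{exa:basic}
Let $\Delta$ be uniform, with circuits of size $d=s-c+1$. A set with $u\ge d$ elements has nullity $u-d+1$ and $\nu^*=u/d$. The ratio is largest for $u=s$, so $\hrho(\Delta)=c(s-c+1)/s$. This is the value of the resurgence in \cite[Theorem 4.8]{GHMN}.

Now let $G$ be a connected graph with cycle matroid $M(G)$, and let $\Delta=M(G)^*$. The restriction of $\Delta$ to $U$ is $M(H)^*$, where $H$ is obtained from $G$ by contracting the edges outside $U$. Its circuits are the minimal edge cuts of $H$. If $H$ has $v\ge2$ vertices, then $\nul(U)=v-1$. The cut around each vertex contains a circuit, and an edge lies in at most two of these cuts. Hence $\nu^*(U)\ge v/2$ and
\[
\hrho(M(G)^*)<2 .
\]
On the other hand, any two non-empty cuts of the complete graph $K_t$ meet. Therefore
\[
\rho(M(K_t)^*)\ge (t-1)/2 .
\]
\end{example}

\section{Duality and excluded minors}

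By Example \ref{exa:basic}, the resurgence is not bounded by any function of the asymptotic resurgence. We now show that a large gap can always be detected in the dual matroid. The idea is that a large gap forces random circuits to meet often, and that their points of intersection form a large set without small cocircuits. We obtain this set by the deletion method, in the way that Erd\H{o}s \cite{Er} constructed graphs of large girth.

\begin{thm}\label{thm:dual}
Let $\Delta$ be any matroid, and put $\sigma=\hrho(\Delta)$ and $\tau=\hrho(\Delta^*)$. Then
\[
\rho(\Delta)\le\eta(\Delta)\le(24\sigma)^{2\tau}.
\]
In particular, every specialization $I$ of $I_\Delta$ satisfies $I^{(m)}\subseteq I^r$ whenever $m>(24\sigma)^{2\tau}(r-1)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:packing} and Proposition \ref{prop:transfer} it is enough to show that $\nul(U)\le(24\sigma)^{2\tau}\nu(U)$ for each dependent set $U$. Restricting $\Delta$ to $U$ replaces both $\Delta$ and $\Delta^*$ by minors, so it increases neither $\sigma$ nor $\tau$. Thus we may assume $U=[s]$. Write $\nu=\nu([s])\ge1$, and suppose for a contradiction that
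\begin{equation}\label{eq:contra}
c>(24\sigma)^{2\tau}\nu .
\end{equation}

We first construct a random pair of intersecting circuits. By Theorem \ref{thm:packing}(1) we have $\nu^*([s])\ge c/\sigma$. Clearing denominators in an optimal fractional packing gives a list of circuits $C_1,\ldots,C_L$, with repetitions allowed, such that each element of $[s]$ lies in at most $L\sigma/c$ of them. After repeating the whole list we may assume that $d=L/(2\nu)$ is an integer.

Let $G$ be the graph on $[L]$ in which $i\ne j$ are adjacent when $C_i\cap C_j\neq\emptyset$. It has no set of more than $\nu$ pairwise non-adjacent vertices. Let $H$ be a spanning subgraph of $G$ that is maximal subject to having all degrees at most $d$, and let $Z$ be the set of vertices of degree less than $d$ in $H$. By maximality, every edge of $G$ with both ends in $Z$ belongs to $H$. So the subgraph of $G$ induced on $Z$ has degrees at most $d-1$ and can be properly colored with $d$ colors. It follows that $|Z|\le d\nu=L/2$. Hence the number of ordered pairs of vertices adjacent in $H$ is at least $dL/2=L^2/(4\nu)$.

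Choose one of these ordered pairs $(i,j)$ uniformly at random, and put $A=C_i$ and $A'=C_j$. Fix $z,z'\in[s]$, possibly equal. At most $dL\sigma/c$ pairs have $z\in C_i$, and the same bound holds for $z\in C_j$. At most $(L\sigma/c)^2$ pairs have both $z\in C_i$ and $z'\in C_j$. Therefore
\begin{equation}\label{eq:prob}
\Pr(z\in A\cup A')\le\frac{4\sigma}{c},\qquad
\Pr(z\in A\text{ and }z'\in A')\le\frac{4\nu\sigma^2}{c^2}.
\end{equation}

Next take independent copies $(A_i,A_i')$ of this random pair, for $i=1,\ldots,3c$, and let $e_i$ be the least element of $A_i\cap A_i'$. For $i\ne j$ write $i\to j$ if $e_j\in A_i\cup A_i'$. Given $a,b\ge0$, a {\em fork} of type $(a,b)$ is a sequence of $a+b+2$ distinct indices
\[
u,\ v_1,\ldots,v_a,\ w_1,\ldots,w_b,\ x
\]
such that, with $v_0=w_0=u$,
\[
v_a\to\cdots\to v_1\to v_0,\qquad w_b\to\cdots\to w_1\to w_0,\qquad e_{v_a}\in A_x,\qquad e_{w_b}\in A'_x .
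\]
We call $a+b+2$ its {\em size}. For a fixed sequence of distinct indices, reveal the random pairs in the order listed. The condition on each newly revealed pair involves only elements that are already known. So by \eqref{eq:prob} the sequence is a fork with probability at most $(4\sigma/c)^{a+b}\cdot 4\nu\sigma^2/c^2$.

Let $g=\lfloor2\tau\rfloor$, and note that $g\ge2$. There are $l+1\le 2^l$ types with $a+b=l$. Thus the expected number of forks of size at most $g$ does not exceed
\[
\sum_{l=0}^{g-2}2^l(3c)^{l+2}\Big(\frac{4\sigma}{c}\Big)^{l}\,\frac{4\nu\sigma^2}{c^2}
=36\nu\sigma^2\sum_{l=0}^{g-2}(24\sigma)^l\le72\nu\sigma^2(24\sigma)^{g-2}<(24\sigma)^g\nu .
\]
By \eqref{eq:contra} this is less than $c$. Fix an outcome with fewer than $c$ such forks, and discard one index from each of them. We are left with a set $J$ of at least $2c$ indices that contains no fork of size at most $g$. The elements $e_i$ with $i\in J$ are distinct, since an equality $e_u=e_x$ gives a fork of type $(0,0)$. Hence $X=\{e_i\mid i\in J\}$ has at least $2c$ elements.

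We claim that $X$ contains no cocircuit of $\Delta$ with at most $g$ elements. Suppose that $\{e_i\mid i\in K\}$ is one, where $K\subseteq J$. A circuit and a cocircuit never meet in exactly one element. So for each $i\in K$ there are $j,j'\in K\setminus\{i\}$ with $e_j\in A_i$ and $e_{j'}\in A_i'$. Consider the directed graph on $K$ given by the arrows, and let $Q$ be a strongly connected component that no arrow leaves. Then $|Q|\ge2$. Choose a spanning tree of $Q$ with all its arrows directed towards a root, and let $x$ be a leaf other than the root. There are $v,w\in Q\setminus\{x\}$, possibly equal, with $e_v\in A_x$ and $e_w\in A'_x$. The paths in the tree from $v$ and from $w$ to the root avoid $x$. Following them as far as their first common vertex $u$, we obtain a fork of size at most $|K|\le g$ inside $J$. This is impossible, and the claim follows.

Finally, view $X$ in the matroid $\Delta^*$. Since $\Delta^*$ has rank $c$, the nullity of $X$ there is at least $|X|-c\ge|X|/2$. By the claim and \eqref{eq:girth}, a fractional packing of circuits of $\Delta^*$ in $X$ has total weight at most $|X|/(g+1)$. Theorem \ref{thm:packing}(1), applied to $\Delta^*$, now gives $\tau\ge(g+1)/2>\tau$. This contradiction completes the proof.
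\end{proof}

\begin{example}\label{exa:sharp}
We show that the bound has to be exponential in $\tau$. First, every graph $G$ on $t$ vertices satisfies
\begin{equation}\label{eq:graphic}
\eta(M(G))\le2\log_2t+1 .
\end{equation}
This follows from Remark \ref{rem:peel} by a classical argument (compare \cite{EP}). Given a subgraph that contains a cycle, repeatedly delete vertices of degree at most one, and then suppress vertices of degree two. We find either a loop or a multigraph of minimum degree at least three. In the second case, counting the vertices near a fixed vertex yields a cycle with at most $2\log_2t+1$ edges. Removing the path that corresponds to one of these edges lowers the nullity by at most one, and \eqref{eq:graphic} follows.

Now take $\Delta=M(K_t)^*$ with $t\ge2$. By Example \ref{exa:basic} and \eqref{eq:graphic} we have $\sigma<2$ and $\tau\le2\log_2t+1$, while $\rho(\Delta)\ge t/4$. Hence
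\[
2^{(\tau-5)/2}\le\rho(\Delta)\le48^{2\tau},
\]
and $\tau$ tends to infinity with $t$.
\end{example}

We now turn to the classification. We begin by recalling two results, in the form given in \cite[Theorem 2 and Lemma 3]{DHKMU}. The first is due to Geelen and Whittle \cite{GW} and the second to Haussler \cite{Ha}.

\begin{prop}\label{prop:tools}
The following facts are true.
\begin{enumerate}
\item For each prime power $q$ and each $t$ there is a positive integer $\ell=\ell(q,t)$ such that every simple $\FF_q$-representable matroid of rank $p$ with no $M(K_t)$-minor has at most $\ell p$ elements.
\item For each $D\ge1$ there is a number $\gamma(D)$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $V$ such that $|\{F\cap T\mid F\in\mathcal F\}|\le D|T|$ for every non-empty $T\subseteq V$. Let $\delta$ be an integer with $1\le\delta\le|V|$. If the symmetric difference of any two members of $\mathcal F$ has at least $\delta$ elements, then $|\mathcal F|\le\gamma(D)|V|/\delta$.
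\end{enumerate}
\end{prop}

The first part of the next result is a weighted form of the argument in \cite[\S2]{DHKMU}. Note that it makes no assumption on the dual matroid.

\begin{prop}\label{prop:upper}
Let $\Delta$ be representable over $\FF_q$, and let $\ell=\ell(q,t)$.
\begin{enumerate}
\item If $\Delta$ has no $M(K_t)$-minor, then $\hrho(\Delta)\le5+q\,\gamma(q\ell)$.
\item If $\Delta$ has no $M(K_t)^*$-minor, then $\rho(\Delta)\le\eta(\Delta)\le\ell\,\hrho(\Delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with (1). The hypothesis passes to restrictions. So by Theorem \ref{thm:packing}(1) it is enough to assume $c\ge1$ and to show that $c\le(5+q\gamma(q\ell))W$, where $W=\nu^*([s])\ge1$. By linear programming duality there are rational numbers $w_i\ge0$ with sum $W$ such that every circuit, and hence every dependent set, has weight at least $1$.

Fix a basis $B$. Represent $\Delta$ over $\FF_q$ by a matrix $(a_{be})$, with rows indexed by $b\in B$ and columns by $e\in[s]$, whose columns in $B$ form the identity matrix. Let $Y$ be the set of $e\notin B$ with $w_e<1/4$. Then $c\le|Y|+4W$, so we may assume $|Y|\ge2$. For distinct $e,e'\in Y$, the set
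\[
\{e,e'\}\cup\{b\in B\mid a_{be}\ne a_{be'}\}
\]
is dependent. Hence the rows in which the columns $e$ and $e'$ differ have total weight greater than $1/2$.

Let $N$ be a common denominator of the $w_i$, and put
\[
V=\{(b,j,\alpha)\mid b\in B,\ 1\le j\le Nw_b,\ \alpha\in\FF_q\},\qquad
F_e=\{(b,j,\alpha)\in V\mid a_{be}=\alpha\}.
\]
Then $|V|\le qNW$. For distinct $e,e'\in Y$, the symmetric difference of $F_e$ and $F_{e'}$ has more than $N$ elements; in particular $N\le|V|$. Let $T\subseteq V$ be non-empty, and let $B_T\subseteq B$ be the set of its first coordinates. The set $F_e\cap T$ depends only on the entries of column $e$ in the rows $B_T$. These rows represent the minor $\Delta/(B\setminus B_T)$, which has rank at most $|T|$. By Proposition \ref{prop:tools}(1), the corresponding submatrix has at most $1+(q-1)\ell|T|\le q\ell|T|$ distinct columns. Thus Proposition \ref{prop:tools}(2) applies with $\delta=N$, and it gives $|Y|\le q\gamma(q\ell)W$. This proves (1).

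For (2), put $\sigma=\hrho(\Delta)$. By Remark \ref{rem:peel} and Lemma \ref{lem:levels}(2), after passing to a restriction it is enough to assume $c\ge1$ and to find a circuit $C$ with $c-\nul([s]\setminus C)\le\ell\sigma$. The left-hand side of this inequality is the rank of $C$ in $\Delta^*$. Let $P$ consist of one element from each parallel class of non-loops of $\Delta^*$. The restriction $\Delta^*|_P$ is simple of rank $c$ and has no $M(K_t)$-minor, so $|P|\le\ell c$. Its dual $\Gamma$ is a minor of $\Delta$ of nullity $c$, and therefore $\nu^*(P)\ge c/\sigma$ in $\Gamma$. By \eqref{eq:girth}, $\Gamma$ has a circuit $C'$ with $|C'|\le\sigma|P|/c\le\ell\sigma$. As $C'$ is a cocircuit of $\Delta^*|_P$, the union $C$ of the parallel classes that meet $C'$ is a cocircuit of $\Delta^*$. So $C$ is a circuit of $\Delta$, and its rank in $\Delta^*$ is at most $|C'|\le\ell\sigma$, as desired.
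\end{proof}

\begin{thm}\label{thm:minors}
Let $\cM$ be a minor-closed class of matroids representable over a fixed finite field $\FF_q$. Then the following facts are true.
\begin{enumerate}
\item $\hrho$ is bounded on $\cM$ if and only if $M(K_t)\notin\cM$ for some $t$.
\item $\rho/\hrho$ is bounded on $\cM$ if and only if $M(K_t)^*\notin\cM$ for some $t$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\rho$ is bounded on $\cM$;
\item there is an integer $K$ such that $I^{(Kr)}\subseteq I^r$ for all $r\ge1$ and all specializations $I$ of the ideals $I_\Delta$ with $\Delta\in\cM$;
\item for some $t$, neither $M(K_t)$ nor $M(K_t)^*$ belongs to $\cM$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
In (1) and (2) the excluded minor conditions are sufficient by Proposition \ref{prop:upper}. Suppose that $\cM$ contains every $M(K_t)$, and so every graphic matroid. For each $g$ there is a $4$-regular graph $G$ without cycles of length less than $g$ \cite{ES}. If $G$ has $v$ vertices, then its edge set has $2v$ elements and nullity at least $v$. Theorem \ref{thm:packing}(1) and \eqref{eq:girth} give $\hrho(M(G))\ge g/2$, which completes the proof of (1). By Example \ref{exa:basic} the ratio $\rho/\hrho$ exceeds $(t-1)/4$ for $M(K_t)^*$, which completes the proof of (2).

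Since $1\le\hrho\le\rho$, the resurgence is bounded exactly when both $\hrho$ and $\rho/\hrho$ are. Hence (a) and (c) are equivalent. Conditions (a) and (b) are equivalent by Proposition \ref{prop:transfer}.
\end{proof}

\noindent In view of Theorem \ref{thm:packing}, the implication from (c) to (a) can also be derived from the girth theorem of \cite{DHKMU}.

Condition (c) does not change under duality. This has the following consequence, although $I_\Delta$ and $I_{\Delta^*}$ in general have different codimensions and generators of different degrees.

\begin{cor}\label{cor:tied}
For each prime power $q$ there is a function $F_q$ such that $\rho(\Delta^*)\le F_q(\rho(\Delta))$ for every $\FF_q$-representable matroid $\Delta$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:levels}(2), the $\FF_q$-representable matroids whose resurgence is at most a given number form a minor-closed class. This class satisfies (c), and hence so does the class of their duals.
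\end{proof}

\section{Applications}

Our first application concerns the Waldschmidt constant $\halpha(I)=\lim_m\alpha(I^{(m)})/m$, where $\alpha$ denotes the initial degree. Let $\omega(I)$ be the largest degree of a minimal generator of $I$. Guardo, Harbourne and Van Tuyl \cite{GHvT} proved that $\alpha(I)/\halpha(I)\le\hrho(I)$ always holds, and that $\hrho(I)\le\omega(I)/\halpha(I)$ if $I$ is the ideal of a smooth scheme. DiPasquale, Fouli and Kumar conjectured the second inequality for Stanley--Reisner ideals of matroids \cite[Conjecture 8.4]{DFK}.

\begin{cor}\label{cor:DFK}
Let $\Delta$ be a matroid with at least one circuit. Let $I$ be $I_\Delta$, or a specialization of $I_\Delta$ by forms of equal degree. Then
\[
\hrho(I)\le\frac{\omega(I)}{\halpha(I)} .
\]
\end{cor}

\begin{proof}
Specializing by forms of degree $d$ multiplies both $\omega$ and $\halpha$ by $d$ \cite[Theorem 3.3 and Corollary 4.3]{GHMN}, and it does not increase $\hrho$. So we may take $I=I_\Delta$. Removing from $U$ the elements that lie in no circuit of $U$ changes neither $\nul(U)$ nor $\nu^*(U)$. Hence in Theorem \ref{thm:packing}(1) we need only consider non-empty unions of circuits.

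For such a set $U$, the indicator vector $\mathbf 1_U$ is a non-negative combination of the vectors $\mathbf 1_C$ of circuits $C\subseteq U$. We show this by induction on $\nul(U)$. If $\nul(U)=1$, then $U$ is a circuit. Otherwise the loopless matroid $(\Delta|_U)^*$ has $p\ge2$ parallel classes $P_1,\ldots,P_p$. Each $P_i$ is a flat of rank one in that matroid, so $U\setminus P_i$ is a union of circuits of $\Delta$ and has nullity $\nul(U)-1$. The identity $(p-1)\mathbf 1_U=\sum_i\mathbf 1_{U\setminus P_i}$ completes the induction.

Write $\mathbf 1_U=\sum\lambda_C\mathbf 1_C$. The $\lambda_C$ form a fractional packing, so
\[
|U|=\sum_C\lambda_C|C|\le\omega(I)\,\nu^*(U).
\]
Moreover $\halpha(I)\le|U|/\nul(U)$, because $y_U\in I^{(\nul(U))}$. Together these inequalities give $\nul(U)/\nu^*(U)\le\omega(I)/\halpha(I)$.
\end{proof}

For a second application we make Theorem \ref{thm:minors} quantitative for cographic matroids. The {\em Hadwiger number} $h(G)$ of a graph $G$ is the largest $t$ such that $K_t$ is a minor of $G$.

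\begin{cor}\label{cor:hadwiger}
If $G$ is a connected graph with at least two vertices, then
\[
\frac{h(G)-1}{2}\ \le\ \rho(M(G)^*)\ \le\ 2h(G)-1 .
\]
\end{cor}

\begin{proof}
The lower bound follows from Example \ref{exa:basic} and Lemma \ref{lem:levels}(2). For the upper bound, let $U$, $H$ and $v$ be as in that example. By a theorem of Duchet and Meyniel \cite{DM}, the simple graph underlying $H$ has at least $v/(2h(H)-1)$ pairwise non-adjacent vertices. The cuts around these vertices are disjoint, and $h(H)\le h(G)$. Hence $\eta(M(G)^*)\le2h(G)-1$.
\end{proof}

\begin{example}
Let $\Delta$ be the cycle matroid of a planar graph. Then $\Delta=M(G)^*$ for a connected planar graph $G$. In the preceding proof, the Four Color Theorem provides at least $v/4$ pairwise non-adjacent vertices, so $\eta(\Delta)<4$. Therefore every specialization $I$ of $I_\Delta$ satisfies
\[
I^{(4r-4)}\subseteq I^r\qquad\text{for all } r\ge2,
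\]
whatever its codimension. One cannot replace $4r-4$ by $3r-3$. Indeed, the direct sum of $r-1$ copies of $M(K_4)$ has nullity $3r-3$ and does not have $r$ disjoint circuits.
\end{example}

As a third application we allow containments that are not linear in $r$. Here no representability is needed. Let $U_{t,2t}$ be the uniform matroid of rank $t$ on $2t$ elements, and let $B(K_t)$ be the bicircular matroid of $K_t$. Each of $U_{t,2t}$, $M(K_t)$ and $B(K_t)$ has rank at least $t-1$, and none of them has three disjoint cocircuits (see \cite{GK}). Geelen and Kabell \cite{GK} proved a converse: there is an integer $f(r,t)\ge1$ such that every matroid of rank at least $f(r,t)$ has either $r$ disjoint cocircuits or one of these three matroids as a minor.

\begin{cor}\label{cor:GK}
Let $\cM$ be any minor-closed class of matroids, and let $\mathcal I$ be the collection of all specializations of the ideals $I_\Delta$ with $\Delta\in\cM$. The following conditions are equivalent.
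\begin{enumerate}
\item For every $r$ there is an $m$ such that $I^{(m)}\subseteq I^r$ for all $I\in\mathcal I$.
\item There is an $m$ such that $I^{(m)}\subseteq I^3$ for all $I\in\mathcal I$.
\item For some $t$, none of $U_{t,2t}$, $M(K_t)^*$ and $B(K_t)^*$ belongs to $\cM$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:transfer} we need only consider the ideals $I_\Delta$. Clearly (1) implies (2). For each of the three matroids in (3), the product of all the variables lies in $I_\Delta^{(t-1)}$ but not in $I_\Delta^3$. So (2) implies (3).

Assume (3), and let $\Delta\in\cM$. The theorem of Geelen and Kabell, applied to $(\Delta|_U)^*$, shows that $\nul(U)\ge f(r,t)$ implies $\nu(U)\ge r$. Put $m=rf(r,t)$. By Lemma \ref{lem:levels}(1), a monomial of $I_\Delta^{(m)}$ either has $U_j$ dependent for at least $r$ values of $j$, or has a level set of nullity at least $f(r,t)$. In both cases it lies in $I_\Delta^r$.
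\end{proof}

As a final remark, Theorem \ref{thm:dual} shows that, for an arbitrary class of matroids closed under duality, the resurgence is bounded if and only if the asymptotic resurgence is bounded. Corollary \ref{cor:GK} lists minors that must be excluded. Together these results suggest the form that Theorem \ref{thm:minors} should take in general.

\begin{question}
Is $\hrho$ bounded on the class of all matroids that have none of $U_{t,2t}$, $M(K_t)$ and $B(K_t)$ as a minor?
\end{question}

By Theorem \ref{thm:dual}, an affirmative answer would bound the resurgence of every matroid configuration whose matroid excludes these three minors and their duals.

\end{document}
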